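\documentclass[11pt]{article}

\usepackage[left=2cm,top=2cm,right=2cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\SOSp}{SOSp}
\DeclareMathOperator{\SU}{SU}

\newcommand{\gf}{\mathfrak{g}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Xb}{\overline{X}}

\allowdisplaybreaks

\begin{document}

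\begin{center}
{\LARGE\textbf{Ricci curvature of homogeneous superspaces via supertraces}}
\\[0.5cm]
Claude. Autonomous unpublished manuscript
\\[0.9cm]
{\large\textbf{Abstract}}
\end{center}
We give a short proof of the formula of Zhang, Gould, Pulemotov and Rasmussen for the Ricci curvature of a homogeneous superspace. The Ricci tensor is written as a single supertrace over the Lie superalgebra, and this supertrace is evaluated by taking adjoints. The argument gives every component of the tensor, in any homogeneous basis, on any reductive quotient of a unimodular Lie supergroup. We then recover the classification of invariant Einstein metrics on the flag supermanifolds of $\SU(m|n)$ with three isotropy summands. One identity factorises the Einstein equations and produces the isolated solutions and the Ricci-flat families together.

\tableofcontents

\section{Introduction}

The basic objects of Riemannian geometry all have counterparts on supermanifolds~\cite{MS96,Goe08}. In particular, one can ask which graded Riemannian metrics $g$ satisfy the Einstein equation
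\begin{align}\label{eq: Einstein}
 \Ric(g)=cg,\qquad c\in\mathbb{R}.
\end{align}
On an ordinary homogeneous space, the usual point of departure is the expression for the Ricci tensor in terms of the Lie bracket and the Killing form~\cite[Corollary~7.38]{Bes87}, which makes \eqref{eq: Einstein} an algebraic problem.

Zhang, Gould, Pulemotov and Rasmussen established the graded version of this expression in~\cite[Theorem~3.13]{ZGPR24}. They used it to classify the invariant solutions of \eqref{eq: Einstein} on the flag supermanifolds of $\SU(m|n)$ with three isotropy summands~\cite[Theorem~4.11]{ZGPR24}. Their list extends the classical one~\cite{Kim90,Arv93}, but it also contains spaces with no solutions and spaces with a continuum of Ricci-flat ones. The latter show that the finiteness conjecture of~\cite{BWZ04} does not carry over to supermanifolds. Einstein metrics on Lie supergroups have since been studied in~\cite{AYZ25}.

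The proof of the Ricci formula in~\cite{ZGPR24} starts from a fifteen-term expression for the Riemann tensor. This is contracted in a normalised basis and then reduced by a sequence of lemmas. The classification requires Casimir eigenvalues, structure constants, a second Ricci formula for summands of superdimension zero, and an elimination leading to a quartic, whose degenerate cases are examined separately.

Here we prove both theorems in full, without these ingredients and without using any result of~\cite{ZGPR24}. For the Ricci formula, we contract the curvature while it is still an operator, so that the parity signs are absorbed by the supertrace. Neither the Koszul formula nor an invariant form on the Lie superalgebra is needed, and a basis appears only when the answer is translated into the notation of~\cite{ZGPR24}. For the classification, we compute one supertrace of matrices and then factorise the equations. We do not revisit the other spaces treated in~\cite{ZGPR24}, such as the quotients of $\SOSp(2|2n)$.

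The method has classical roots. Lemma~\ref{lem: Nomizu} goes back to Nomizu~\cite{Nom54} and Kostant~\cite{Kos55}, and Nomizu operators on supermanifolds were developed by Cort\'es~\cite{Cor00} and Santi~\cite{San10}. We include a proof of it. For ordinary Lie groups, it is well known that the Ricci tensor can be computed by tracing the right multiplications of the Levi-Civita product and splitting them into self-adjoint and skew-adjoint parts; see~\cite{BT19}. The closest precedents for our argument, both in the non-super setting, are~\cite[Section~2]{Bou26} and~\cite[Section~3]{AL26}. In the first, Boucetta applies this technique to quotients of compact groups, where an invariant inner product turns the contribution of the isotropy algebra into a Casimir operator. In the second, Alekseevsky and Lavrov obtain a trace formula from right multiplications defined on the whole Lie algebra. Steps~1 and~3 of our proof are graded versions of these computations, while Step~2 deals with the isotropy algebra by a two-line supertrace identity. The non-super forms of \eqref{eq: DJ} and of the product appearing in \eqref{eq: r} can also be found in~\cite{Bou26}.

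Section~\ref{sec: prelim} fixes our conventions. The Ricci formula is stated in Section~\ref{sec: formulas} and proved in Section~\ref{sec: proof}. Section~\ref{sec: flag} contains the classification.

\subsubsection*{Notation}

Vector superspaces are finite-dimensional, and real unless they carry a superscript $\mathbb{C}$ or are declared to be complex. We write $[v]$ for the parity of $v$, and any formula containing parities is stated for homogeneous arguments. The bracket of two operators is their supercommutator. A scalar superproduct is an even, supersymmetric, non-degenerate bilinear form. The Killing form of $\gf$ is $B(X,Y)=\Str(\ad X\,\ad Y)$.

\section{Supermanifolds}
\label{sec: prelim}

\subsection{Supertraces and adjoints}

Let $\langle-,-\rangle$ be a scalar superproduct on a vector superspace. Take any homogeneous basis $\{X_j\}$, and define the right dual basis by $\langle X_i,\Xb_j\rangle=\delta_{ij}$. Then
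\begin{align}\label{eq: basis}
 \langle u,v\rangle=\sum_k\,\langle u,\Xb_k\rangle\langle X_k,v\rangle,\qquad
 \Str F=\sum_j\,\langle\Xb_j,FX_j\rangle=\sum_j\,\langle F\Xb_j,X_j\rangle,
\end{align}
where the supertrace of the endomorphism $F$ has been computed first in $\{X_j\}$ and then in $\{\Xb_j\}$. Recall that $\Str(FH)=(-1)^{[F][H]}\Str(HF)$.

The adjoint of $F$ is defined by $\langle F^*u,v\rangle=(-1)^{[F][u]}\langle u,Fv\rangle$. It satisfies $F^{**}=F$ and $(FH)^*=(-1)^{[F][H]}H^*F^*$, and \eqref{eq: basis} shows that $\Str F^*=\Str F$. Thus skew-adjoint operators have supertrace zero, and $\Str(F^*H^*)=\Str(FH)$. Expanding the product, we obtain
\begin{align}\label{eq: polar}
 \Str\big((F\pm F^*)(H\pm H^*)\big)=2\Str(FH)\pm2\Str(F^*H),
\end{align}
while \eqref{eq: basis} gives
\begin{align}\label{eq: HS}
 \Str(F^*H)=\sum_j(-1)^{[F][X_j]}\langle F\Xb_j,HX_j\rangle.
\end{align}

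\subsection{Homogeneous superspaces}

Let $G$ be a Lie supergroup and $K$ a closed Lie subsupergroup, with Lie superalgebras $\gf$ and $\kf$. Let $o$ be the base point of $M=G/K$; see~\cite{Goe08,CCF11} for background. Each $X\in\gf$ generates a vector field $X^\dagger$ on $M$, and $[X^\dagger,Y^\dagger]=-[X,Y]^\dagger$. The map $X\mapsto X^\dagger_o$ identifies $\gf/\kf$ with $T_oM$. Our only assumptions are that $M$ is reductive and $\gf$ is unimodular:
\begin{align}\label{eq: hyp}
 \gf=\kf\oplus\mf\ \text{ as superspaces},\qquad [\kf,\mf]\subseteq\mf,\qquad \Str(\ad X)=0\ \text{ for all }X\in\gf.
\end{align}
In~\cite{ZGPR24}, $\gf$ is a compact real form of a basic classical Lie superalgebra, and $\mf$ is an orthogonal complement of $\kf$ for an invariant form. There \eqref{eq: hyp} holds, because the form is invariant and $\gf=[\gf,\gf]$.

We identify $T_oM$ with $\mf$ and write $\pi X=X_\mf$ for the projection of $X\in\gf$ to $\mf$ along $\kf$. \emph{Every endomorphism of $\mf$ is extended to $\gf$ by zero on $\kf$.} This does not change its supertrace.

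\section{Curvature}

\subsection{Graded Riemannian metrics and curvatures}

A graded Riemannian metric $g$ has a unique Levi-Civita connection $\nabla$~\cite[Theorem~4.2]{MS96}. To describe it, let us say that an operator $F$ on vector fields \emph{lifts} a vector field $U$ of the same parity if
\begin{align*}
 Ug(V,W)=g(FV,W)+(-1)^{[U][V]}g(V,FW)
\end{align*}
for all vector fields $V,W$. Then $\nabla_U$ lifts $U$, and $\nabla$ is torsion-free: $\nabla_UV-(-1)^{[U][V]}\nabla_VU=[U,V]$. It is immediate that the difference of two lifts of $U$ is skew-adjoint, and that the supercommutator of lifts of $U$ and $U'$ lifts $[U,U']$. With the sign conventions of~\cite{ZGPR24}, the curvature tensors are
\begin{align*}
 R(U,V)=\nabla_{[U,V]}-[\nabla_U,\nabla_V],\qquad
 \Ric(U,V)=\Str\big(W\mapsto(-1)^{[V][W]}R(U,W)V\big).
\end{align*}

From now on, $g$ is a $G$-invariant graded Riemannian metric on $M$, and $\langle-,-\rangle$ is the scalar superproduct it induces on $\mf$. Invariance implies that each $X^\dagger$ is a Killing field, which means that $L_X:=[X^\dagger,-]$ lifts $X^\dagger$.

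\subsection{Curvature formulas}
\label{sec: formulas}

For $X\in\gf$, the operators $\nabla_{X^\dagger}$ and $L_X$ obey the same Leibniz rule. Their difference $A_X:=\nabla_{X^\dagger}-L_X$ is therefore a tensor. Its value at $o$ is the \emph{Nomizu operator} $\Lambda_X\in\End(\mf)$.

\begin{lemma}\label{lem: Nomizu}
For all $X,Y\in\gf$, we have
\begin{gather}
 \Lambda_X^*=-\Lambda_X,\label{eq: skew}\\
 \Lambda_XY-(-1)^{[X][Y]}\Lambda_YX=[X,Y]_\mf,\label{eq: torsion}\\
 R(\pi X,\pi Y)=\Lambda_{[X,Y]}-[\Lambda_X,\Lambda_Y].\label{eq: curv}
\end{gather}
\end{lemma}
\begin{proof}
As $A_X$ is a difference of two lifts of $X^\dagger$, it is skew-adjoint. Since $\nabla$ is torsion-free,
\begin{align*}
 A_XY^\dagger-(-1)^{[X][Y]}A_YX^\dagger=[X^\dagger,Y^\dagger]-2[X^\dagger,Y^\dagger]=[X,Y]^\dagger.
\end{align*}
This proves \eqref{eq: skew} and \eqref{eq: torsion}.

Next we recall why a Killing field preserves the connection, that is, why $C_U:=[L_X,\nabla_U]-\nabla_{[X^\dagger,U]}$ vanishes. Torsion-freeness and the super-Jacobi identity give $C_UV=(-1)^{[U][V]}C_VU$. Also, $C_U$ is skew-adjoint, being a difference of two lifts of $[X^\dagger,U]$. Hence $g(C_UV,W)$ is supersymmetric in $U,V$ and super-skew-symmetric in $V,W$. Such a trilinear form is zero, because the two transpositions are conjugate in the symmetric group. It follows that
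\begin{align*}
 [A_X,A_Y]=[\nabla_{X^\dagger},\nabla_{Y^\dagger}]-2\nabla_{[X^\dagger,Y^\dagger]}+[L_X,L_Y]
 =-R(X^\dagger,Y^\dagger)+A_{[X,Y]},
\end{align*}
and evaluating at $o$ gives \eqref{eq: curv}.
\end{proof}

For $X\in\mf$, define $D_X,J_X\in\End(\mf)$ by
\begin{align*}
 D_XY=[X,Y]_\mf,\qquad \langle J_XY,Z\rangle=\langle X,[Y,Z]_\mf\rangle,\qquad Y,Z\in\mf.
\end{align*}

\begin{theorem}\label{thm: Ric}
Let $M=G/K$ satisfy \eqref{eq: hyp}, and let $g$ be a $G$-invariant graded Riemannian metric on $M$. At the base point, for all $X,Y\in\mf$,
\begin{align}\label{eq: Ric}
 \Ric(X,Y)=-\frac12B(X,Y)-\frac12\Str(D_X^*D_Y)-\frac14\Str(J_XJ_Y).
\end{align}
Equivalently, if $\{X_j\}$ is any homogeneous basis for $\mf$, with right dual basis $\{\Xb_j\}$, then
\begin{align}\label{eq: Ricbasis}
 \Ric(X,Y)=-\frac12B(X,Y)+\frac12\sum_j\,\langle[X,\Xb_j]_\mf,[X_j,Y]_\mf\rangle
 -\frac14\sum_{j,k}\,\langle X,[\Xb_j,\Xb_k]_\mf\rangle\,\langle[X_k,X_j]_\mf,Y\rangle.
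\end{align}
\end{theorem}

Taking a $g$-normalised basis and $(X,Y)=(X_i,\Xb_i)$ in \eqref{eq: Ricbasis} gives~\cite[Theorem~3.13]{ZGPR24}.

\subsection{Proof of the Ricci curvature formula}
\label{sec: proof}

\begin{proof}[Proof of Theorem~\ref{thm: Ric}]
Fix homogeneous $X,Y\in\mf$, and put $u=\ad X$ and $v=\ad Y$.

\medskip\noindent\emph{Step 1: contraction.}
For $W\in\gf$, let $T_W:=\Lambda_W-\pi\ad W\in\End(\gf)$. By \eqref{eq: torsion}, $T_WZ=(-1)^{[W][Z]}\Lambda_ZW$ for all $Z\in\gf$. We claim that
\begin{align}\label{eq: traceless}
 \Str T_W=-\Str(\pi\ad W)=0,\qquad W\in\gf.
\end{align}
The first equality follows from \eqref{eq: skew}. If $W\in\kf$, then $T_W=0$, since every $\Lambda_Z$ vanishes on $\kf$. If $W\in\mf$, then $\ad W$ maps $\kf$ into $\mf$, so $\Str(\pi\ad W)=\Str(\ad W)=0$. This proves the claim.

Now $\Ric(X,Y)$ is the supertrace of the endomorphism $Z\mapsto(-1)^{[Y][Z]}R(X,\pi Z)Y$ of $\gf$. By \eqref{eq: curv},
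\begin{align*}
 (-1)^{[Y][Z]}R(X,\pi Z)Y
 &=(-1)^{[Y][Z]}\big(\Lambda_{[X,Z]}Y-\Lambda_X\Lambda_ZY+(-1)^{[X][Z]}\Lambda_Z\Lambda_XY\big)\\
 &=\big((-1)^{[X][Y]}T_Yu-\Lambda_XT_Y+T_{\Lambda_XY}\big)Z.
\end{align*}
The last summand has supertrace zero, and $T_Y=\pi(\Lambda_Y-v)$. Hence
\begin{align}\label{eq: single}
 \Ric(X,Y)=-\Str\big((\Lambda_X-u)\,\pi\,(\Lambda_Y-v)\big).
\end{align}

\medskip\noindent\emph{Step 2: the Killing form.}
Expand \eqref{eq: single}. In each term containing a Nomizu operator, we may replace $u$ and $v$ by $\pi u\pi=D_X$ and $\pi v\pi=D_Y$, since $\Lambda_W=\pi\Lambda_W\pi$. With $N_X:=\Lambda_X-D_X$, this gives
\begin{align*}
 \Ric(X,Y)=-\Str(N_XN_Y)+\Str(D_XD_Y)-\Str(u\pi v).
\end{align*}
By \eqref{eq: traceless}, $\Str(\pi uv)-\Str(u\pi v)=\Str(\pi\ad[X,Y])=0$. Since $u$ maps $\kf$ into $\mf$, we therefore have
\begin{align*}
 0=\Str\big((1-\pi)u(1-\pi)v\big)=B(X,Y)-2\Str(u\pi v)+\Str(D_XD_Y).
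\end{align*}
Consequently,
\begin{align}\label{eq: almost}
 \Ric(X,Y)=-\tfrac12B(X,Y)+\tfrac12\Str(D_XD_Y)-\Str(N_XN_Y).
\end{align}

\medskip\noindent\emph{Step 3: adjoints.}
The self-adjoint and skew-adjoint parts of $N_X$ are given by
\begin{align}\label{eq: parts}
 N_X+N_X^*=-(D_X+D_X^*),\qquad N_X-N_X^*=-J_X.
\end{align}
The first identity is \eqref{eq: skew}. For the second, let $Z,W\in\mf$. As $N_XZ=T_XZ=(-1)^{[X][Z]}\Lambda_ZX$, equation \eqref{eq: skew} gives $\langle N_XZ,W\rangle=-\langle X,\Lambda_ZW\rangle$. Also, $\langle N_X^*Z,W\rangle=(-1)^{[Z][W]}\langle N_XW,Z\rangle$. By \eqref{eq: torsion}, the difference of these two numbers is $-\langle X,[Z,W]_\mf\rangle$, as required.

Add the two versions of \eqref{eq: polar} for $N_X,N_Y$, insert \eqref{eq: parts}, and apply \eqref{eq: polar} to $D_X,D_Y$. The result is
\begin{align*}
 4\Str(N_XN_Y)=2\Str(D_XD_Y)+2\Str(D_X^*D_Y)+\Str(J_XJ_Y).
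\end{align*}
Substituting this into \eqref{eq: almost} proves \eqref{eq: Ric}.

\medskip\noindent\emph{Step 4: translation into a basis.}
All terms in \eqref{eq: Ric} and \eqref{eq: Ricbasis} vanish unless $X$ and $Y$ have the same parity, say $a$. Write $[j]=[X_j]$. Since $(-1)^{a[j]}[Y,X_j]=-[X_j,Y]$, equation \eqref{eq: HS} gives
\begin{align*}
 \Str(D_X^*D_Y)=-\sum_j\,\langle[X,\Xb_j]_\mf,[X_j,Y]_\mf\rangle.
\end{align*}
Since $J_X$ is skew-adjoint, \eqref{eq: HS} and \eqref{eq: basis} give
\begin{align*}
 \Str(J_XJ_Y)=-\sum_{j,k}(-1)^{a[j]}\langle X,[\Xb_j,\Xb_k]_\mf\rangle\,\langle X_k,J_YX_j\rangle.
\end{align*}
Only terms with $[k]=a+[j]$ contribute, and for these,
\begin{align*}
 \langle X_k,J_YX_j\rangle=(-1)^{[k]}\langle Y,[X_j,X_k]_\mf\rangle
 =-(-1)^{[k]+a+[j][k]}\langle[X_k,X_j]_\mf,Y\rangle
 =-(-1)^{a[j]}\langle[X_k,X_j]_\mf,Y\rangle.
\end{align*}
The signs cancel, and \eqref{eq: Ricbasis} follows.
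\end{proof}

\section{Flag supermanifolds}
\label{sec: flag}

Let $m,n\geq1$, with $m+n\geq3$ and $(m,n)\neq(2,2)$, and let $G=\SU(m|n)$. Its Lie superalgebra $\gf$ is the real form of $\mathfrak{sl}(m|n)^{\mathbb{C}}$ whose even elements are skew-Hermitian and whose odd elements are $\sqrt{\imath}$ times a skew-Hermitian matrix. We have $\gf=[\gf,\gf]$. The invariant form $Q(X,Y)=-\Str(XY)$ is real on $\gf$, and $B=-2(m-n)Q$; see~\cite{Kac77}.

Given $1\leq p<q\leq m+n-1$, cut the standard basis of $\mathbb{C}^{m|n}$, with the even vectors listed first, after positions $p$ and $q$. This yields $\mathbb{C}^{m|n}=V_1\oplus V_2\oplus V_3$. Let $K$ be the connected subsupergroup whose Lie superalgebra consists of the block-diagonal elements of $\gf$. Then $M=G/K$ is the flag supermanifold attached in~\cite{ZGPR24} to the Dynkin diagram with nodes $p$ and $q$ circled. Throughout this section, $\{i,j,k\}=\{1,2,3\}$ and
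\begin{align*}
 s_i:=\sdim V_i,\qquad c_i:=s_j+s_k=m-n-s_i.
\end{align*}
The values of these integers are listed in Table~\ref{tab}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}\hline
 & $(s_1,s_2,s_3)$ & $(c_1,c_2,c_3)$\\ \hline
Case 1: $p<q\leq m$ & $(p,\ q-p,\ m-n-q)$ & $(m-n-p,\ m-n+p-q,\ q)$\\
Case 2: $p<m<q$ & $(p,\ 2m-p-q,\ q-m-n)$ & $(m-n-p,\ p+q-m-n,\ 2m-q)$\\
Case 3: $m\leq p<q$ & $(2m-p,\ p-q,\ q-m-n)$ & $(p-m-n,\ m-n-p+q,\ 2m-q)$\\ \hline
\end{tabular}
\caption{Superdimensions of the blocks and their pairwise sums.}
\label{tab}
\end{table}

We use two general facts. Evaluation at $o$ is a bijection from $G$-invariant graded Riemannian metrics to $\Ad_K$-invariant scalar superproducts on $T_oM$~\cite[Theorem~3]{Goe08}. Moreover, a $G$-invariant tensor field is determined by its value at $o$~\cite[Theorem~4.16]{San10}, so it suffices to solve \eqref{eq: Einstein} there. As $K$ is connected, $\Ad_K$-invariance is the same as $\ad_\kf$-invariance.

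\subsection{Isotropy summands}

Let $\mf_i$ be the intersection of $\gf$ with $\mf_i^{\mathbb{C}}:=\Hom(V_j,V_k)\oplus\Hom(V_k,V_j)$. Then $\mf=\mf_1\oplus\mf_2\oplus\mf_3$ satisfies \eqref{eq: hyp}. The summands are $Q$-orthogonal, $Q$ is non-degenerate on each of them, and
\begin{align}\label{eq: brackets}
 [\kf,\mf_i]\subseteq\mf_i,\qquad[\mf_i,\mf_i]\subseteq\kf,\qquad[\mf_i,\mf_j]\subseteq\mf_k.
\end{align}

\begin{lemma}\label{lem: diag}
The $G$-invariant metrics on $M$ are precisely those given by
\begin{align*}
 \langle-,-\rangle=x_1Q|_{\mf_1}+x_2Q|_{\mf_2}+x_3Q|_{\mf_3},\qquad x_1,x_2,x_3\in\mathbb{R}^\times.
\end{align*}
\end{lemma}
\begin{proof}
These forms are invariant. Conversely, an invariant scalar superproduct can be written as $Q(P-,-)$, with $P\in\End(\mf)$ even, invertible and commuting with $\ad\kf$. Extend $P$ to $\mf^{\mathbb{C}}$.

The matrix units $E_{ab}\in\mf^{\mathbb{C}}$ have distinct weights $\varepsilon_a-\varepsilon_b$ under the diagonal matrices of supertrace zero. Indeed, the difference of two such weights has at most four nonzero coefficients, with sum zero, so it can be a nonzero multiple of the supertrace only if $m=n\leq2$. Hence $PE_{ab}=x_{ab}E_{ab}$ for some scalars $x_{ab}$. Supersymmetry gives $x_{ab}=x_{ba}$. If $a\neq a'$ lie in the same block, then $E_{a'a}\in\kf^{\mathbb{C}}$ and $[E_{a'a},E_{ab}]=E_{a'b}$, so $x_{a'b}=x_{ab}$. Thus $P$ is a scalar on each $\mf_i^{\mathbb{C}}$, and this scalar is real because $P$ preserves $\mf$.
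\end{proof}

We denote the metric in Lemma~\ref{lem: diag} by $g=(x_1,x_2,x_3)$, and set
\begin{align*}
 h:=\tfrac12(x_1+x_2+x_3),\qquad y_i:=h-x_i,\qquad\text{so that}\qquad x_i=y_j+y_k.
\end{align*}

\subsection{Ricci curvature}

\begin{proposition}\label{prop: r}
The Ricci tensor of $g=(x_1,x_2,x_3)$ is $r_1Q|_{\mf_1}+r_2Q|_{\mf_2}+r_3Q|_{\mf_3}$, where
\begin{align}\label{eq: r}
 r_i=c_i+\frac{2s_iy_jy_k}{x_jx_k}.
\end{align}
\end{proposition}
\begin{proof}
Let $P$ act on each $\mf_i$ by $x_i$. For $X\in\mf_i$, the invariance of $Q$ gives
\begin{align}\label{eq: DJ}
 D_X^*=-P^{-1}D_XP,\qquad J_X=x_iP^{-1}D_X.
\end{align}
If $Y\in\mf_j$, then by \eqref{eq: brackets}, each product whose supertrace occurs in \eqref{eq: Ric} maps each of $\kf,\mf_1,\mf_2,\mf_3$ into a different one of these spaces. Hence $\Ric(X,Y)=0$.

Now let $X,Y\in\mf_i$ have the same parity. The operators $D_X$ and $D_Y$ annihilate $\mf_i$ and interchange $\mf_j$ and $\mf_k$. We compute the supertrace of $D_XD_Y$ on $\mf_j$ after complexifying. On $\Hom(V_i,V_k)$ this operator is $Z\mapsto XYZ$, and on $\Hom(V_k,V_i)$ it is $Z\mapsto(-1)^{[X][Y]}ZYX$. Therefore
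\begin{align*}
 \Str_{\mf_j}(D_XD_Y)=s_i\Str_{V_k}(XY)+(-1)^{[X][Y]}s_i\Str_{V_k}(YX)=s_i\Str_{V_k\oplus V_j}(XY)=-s_iQ(X,Y).
\end{align*}
The same holds on $\mf_k$. Inserting this and \eqref{eq: DJ} into \eqref{eq: Ric}, we obtain $\Ric(X,Y)=r_iQ(X,Y)$ with
\begin{align*}
 r_i=m-n-\frac{s_i}{2}\Big(\frac{x_k}{x_j}+\frac{x_j}{x_k}\Big)+\frac{s_ix_i^2}{2x_jx_k}
 =c_i+s_i\,\frac{x_i^2-(x_j-x_k)^2}{2x_jx_k}.
\end{align*}
The last numerator equals $4y_jy_k$.
\end{proof}

Nothing was divided by a superdimension, so \eqref{eq: r} holds also when one of the $s_i$ vanishes.

\subsection{Einstein metrics}

\begin{proposition}\label{prop: crit}
The metric $g=(x_1,x_2,x_3)$ is Einstein if and only if there is $\lambda\in\mathbb{R}$ such that
\begin{align}\label{eq: crit}
 y_i\,(c_i-\lambda x_i)=0,\qquad i=1,2,3.
\end{align}
\end{proposition}
\begin{proof}
Put $\Gamma=h(s_1x_1+s_2x_2+s_3x_3)/(x_1x_2x_3)$. We claim that
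\begin{align}\label{eq: factor}
 r_j+r_k-r_i=2y_i\Big(\Gamma-\frac{c_i}{x_i}\Big).
\end{align}
Both sides are linear in $s_1,s_2,s_3$ and symmetric in $j,k$. The coefficients of $s_i$ and of $s_j$ agree because, respectively,
\begin{align*}
 2-\frac{2y_jy_k}{x_jx_k}=\frac{2y_ih}{x_jx_k},\qquad
 \frac{2y_iy_k}{x_ix_k}=2y_i\Big(\frac{h}{x_ix_k}-\frac1{x_i}\Big).
\end{align*}
This proves \eqref{eq: factor}. The Einstein equations $r_i=cx_i$, $i=1,2,3$, are equivalent to $r_j+r_k-r_i=2cy_i$, $i=1,2,3$. By \eqref{eq: factor}, these are the equations \eqref{eq: crit} with $\lambda=\Gamma-c$.
\end{proof}

\subsection{Classification results}

As in~\cite{ZGPR24}, let $[\,x_1:x_2:x_3\mid c\,]$ denote the set of pairs $\big((tx_1,tx_2,tx_3),c/t\big)$ with $t\in\mathbb{R}^\times$. By convention, this set is empty if $x_1x_2x_3=0$.

\begin{theorem}\label{thm: SU}
A pair $(g,c)$, with $g$ a $G$-invariant graded Riemannian metric on $M$, satisfies $\Ric(g)=cg$ if and only if it belongs to one of the sets
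\begin{align*}
 \Cc_1&=[\,c_2+c_3:c_2:c_3\mid1\,],&
 \Cc_2&=[\,c_1:c_1+c_3:c_3\mid1\,],\\
 \Cc_3&=[\,c_1:c_2:c_1+c_2\mid1\,],&
 \Cc_4&=\Big[\,c_1:c_2:c_3\ \Big|\ 1+\frac{2s_1s_2s_3}{c_1c_2c_3}\,\Big],
\end{align*}
or, for some $i$ such that $c_j=c_k=0$, to the Ricci-flat family
\begin{align*}
 \Fc_i=\big\{\big((x_1,x_2,x_3),0\big)\ \big|\ x_i=x_j+x_k,\ x_1x_2x_3\neq0\big\}.
\end{align*}
These families occur exactly as follows:
\begin{align*}
 \text{Case 1:}&\quad\Fc_3\ \text{ if }(p,q)=(m-n,2(m-n));\\
 \text{Case 2:}&\quad\Fc_1\ \text{ if }(p,q)=(n-m,2m),\qquad\Fc_3\ \text{ if }(p,q)=(m-n,2n);\\
 \text{Case 3:}&\quad\Fc_1\ \text{ if }(p,q)=(3m-n,2m).
\end{align*}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem: diag} and Proposition~\ref{prop: crit}, we must solve \eqref{eq: crit}.

Suppose first that $y_i=0$ for some $i$, that is, $x_i=x_j+x_k$. Then $y_j=x_k$ and $y_k=x_j$ are nonzero, so \eqref{eq: crit} says that $(c_j,c_k)=\lambda(x_j,x_k)$. By \eqref{eq: r}, $r_j=c_j$, so the Einstein constant is $\lambda$. The solutions with $\lambda\neq0$ form $\Cc_i$. Those with $\lambda=0$ exist only if $c_j=c_k=0$, and then they form $\Fc_i$.

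If no $y_i$ vanishes, then \eqref{eq: crit} says that $(c_1,c_2,c_3)=\lambda(x_1,x_2,x_3)$. Here $\lambda\neq0$: otherwise every $s_i$ would vanish, whereas at most one of the blocks contains vectors of both parities. So $g$ is a multiple of $(c_1,c_2,c_3)$. Conversely, $g=(c_1,c_2,c_3)$ satisfies \eqref{eq: crit} whenever $c_1c_2c_3\neq0$. For this metric $y_i=s_i$, so \eqref{eq: r} gives $c=r_i/c_i=1+2s_1s_2s_3/(c_1c_2c_3)$. This yields $\Cc_4$.

Finally, we read off from Table~\ref{tab} when two of the $c_i$ vanish. We have $c_3>0$ in Case~1, $c_3-c_1=s_1-s_3>0$ in Case~2, and $c_1<0$ in Case~3. This leaves four pairs of equations, whose solutions are the listed values of $(p,q)$.
\end{proof}

Substituting row $\kappa$ of Table~\ref{tab} into $\Cc_l$ gives the set denoted by $\Cc_{\kappa,l}$ in~\cite{ZGPR24}, and the Ricci-flat families are the ones found there. Theorem~\ref{thm: SU} thus contains~\cite[Theorem~4.11]{ZGPR24}.

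\begin{example}
For $\SU(3|2)$ with $(p,q)=(1,4)$, we have $(c_1,c_2,c_3)=(0,0,2)$. The invariant Einstein metrics are the triples $(x_1,x_2,x_1+x_2)$ with nonzero entries, and all of them are Ricci-flat. For $\SU(3|3)$ with $(p,q)=(2,4)$, we have $(c_1,c_2,c_3)=(-2,0,2)$. Every $\Cc_l$ is then empty and no $\Fc_i$ occurs, so this space has no invariant Einstein metric.
\end{example}

\end{document}
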